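\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\s}{{\sf S}}
\newcommand{\ts}{\widetilde{\sf S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Par}{\mathscr{P}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\bdbl}{\overline{\mathrm{dbl}}}
\newcommand{\sd}{\widetilde{d}}

\begin{document}

\title[A short proof of spin row and column removal]{A short proof of row and column removal for spin decomposition numbers of symmetric groups in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Morotti's generalised row and column removal theorems for spin representations of symmetric groups in characteristic 2. Both theorems are obtained from their analogues for Specht modules by one substitution in symmetric functions, which replaces each variable $x_i$ by the pair $\zeta x_i,\zeta^{-1}x_i$, where $\zeta=e^{\pi\sqrt{-1}/4}$.
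\end{abstract}

\maketitle

\section{Introduction}

James \cite{j3} showed that a decomposition number of the symmetric group $\s_n$ does not change when a common first row, or a common first column, is deleted from its two labels. Donkin \cite{d} extended this to several rows or columns. Morotti \cite{m} found analogues of Donkin's theorems for spin representations in characteristic 2, and the purpose of this paper is to give a simpler proof of her results.

All decomposition numbers below are taken in characteristic 2. We write $\Par(n)$ for the set of partitions of $n$ and $\Par_2(n)$ for the subset of 2-regular, or strict, partitions. As in \cite{JamesBook}, the Specht modules are denoted by $S^\nu$ with $\nu\in\Par(n)$ and the irreducible modules in characteristic 2 by $D^\mu$ with $\mu\in\Par_2(n)$. A partition $\la$ has $h(\la)$ non-zero parts, size $|\la|$ and conjugate $\la'$. Cutting its diagram below row $m$ gives two partitions $\la^{r\leq m}$ and $\la^{r>m}$, and cutting it after column $m$ gives $\la^{c\leq m}$ and $\la^{c>m}$. We abbreviate $(\la^{r>b})^{c\leq m}$ to $\la^{r>b,c\leq m}$.

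We will use Donkin's row removal theorem and James' column removal theorem.

\begin{thm}[{\cite[Theorem 5]{d}}]\label{T1}
Let $k\geq 1$, $\nu\in\Par(n)$ and $\mu\in\Par_2(n)$ with $|\nu^{r\leq k}|=|\mu^{r\leq k}|$. Then
\[[S^\nu:D^\mu]=[S^{\nu^{r\leq k}}:D^{\mu^{r\leq k}}]\cdot[S^{\nu^{r>k}}:D^{\mu^{r>k}}].\]
\end{thm}

\begin{thm}[{\cite[Theorem 6]{j3}}]\label{T2}
Let $\nu\in\Par(n)$ and $\mu\in\Par_2(n)$ with $h(\nu)=h(\mu)$. Then $[S^\nu:D^\mu]=[S^{\nu^{c>1}}:D^{\mu^{c>1}}]$.
\end{thm}

Now let $\ts_n$ be a double cover of $\s_n$. For $\la\in\Par_2(n)$ let $a(\la)\in\{0,1\}$ be the number of even parts of $\la$, reduced modulo 2. Schur \cite{schur} attached to $\la$ one irreducible complex spin representation $S(\la,0)$ if $a(\la)=0$, and two such representations $S(\la,\pm)$ if $a(\la)=1$. The central involution acts trivially after reduction modulo 2, so the composition factors of the reductions are among the $D^\mu$. Their multiplicities are the same for $S(\la,+)$ and $S(\la,-)$. The first general results on these multiplicities, due to Benson \cite{ben} and to Bessenrodt and Olsson \cite{bo}, involve doubles of partitions such as
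\[\bdbl(\la)=(\lceil\la_1/2\rceil,\lfloor\la_1/2\rfloor,\lceil\la_2/2\rceil,\lfloor\la_2/2\rfloor,\ldots).\]

The next two statements are \cite[Theorems 1.3, 1.4]{m}. In them $\de,\eps,\eps'\in\{0,\pm\}$ are any symbols allowed by the corresponding partitions, and $a$ is $1$ if $\eps$ and $\eps'$ are both signs and $0$ otherwise.

\begin{thm}\label{t1}
Let $n\geq 0$ and $m\geq 1$. Suppose that $\la,\mu\in\Par_2(n)$ satisfy $|\la^{r\leq m}|=|\mu^{r\leq 2m}|$. Then
\[[S(\la,\de):D^{\mu}]=2^a[S(\la^{r\leq m},\eps):D^{\mu^{r\leq 2m}}]\cdot[S(\la^{r>m},\eps'):D^{\mu^{r>2m}}].\]
\end{thm}

\begin{thm}\label{t2}
Let $n\geq 0$ and $m\geq 1$. Suppose that $\la,\mu\in\Par_2(n)$ satisfy $|\la^{c\leq 2m}|=|\mu^{c\leq m}|$ and $\mu\unrhd\bdbl(\la)$, and put $b=\la'_{2m}$. Then
\[[S(\la,\de):D^{\mu}]=2^a[S(\la^{r>b,c\leq 2m},\eps'):D^{\mu^{r>2b,c\leq m}}]\cdot[S(\la^{c>2m},\eps):D^{\mu^{c>m}}].\]
\end{thm}

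We derive both from one identity between Schur functions $s_\nu$ and Schur $P$-functions $P_\la$. Put $\zeta=(1+\sqrt{-1})/\sqrt2$ and, for a symmetric function $f$, define
\[f^*(x_1,x_2,\ldots)=f(\zeta x_1,\zeta^{-1}x_1,\zeta x_2,\zeta^{-1}x_2,\ldots).\]

\begin{thm}\label{t3}
For $\mu\in\Par_2(n)$ let $F_\mu=\sum_{\nu\in\Par(n)}[S^\nu:D^\mu]\,s_\nu$. Then
\[F_\mu^*=\sum_{\la\in\Par_2(n)}2^{(h(\la)+a(\la))/2}\,[S(\la,\eps):D^\mu]\,P_\la.\]
\end{thm}

Row removal follows by taking the terms of highest degree in $x_1,\ldots,x_m$, and column removal by taking out a power of $x_1\cdots x_b$. One row of $\la$ corresponds to two rows of $\mu$ because each variable is replaced by two. One column of $\mu$ corresponds to two columns of $\la$ because $\zeta x_i\cdot\zeta^{-1}x_i=x_i^2$.

The closest earlier work is \cite{m}, which contains the only previous proof known to us and also reduces to the theorems of James and Donkin. There the reduction of the basic spin module is written as a combination of permutation modules $M^{(n-h,h)}$, using results of Wales and Benson and the decomposition numbers for two-part partitions. The argument continues with Stembridge's rule for tensor products with basic spin modules, a triangular inversion, and removal formulas for Littlewood--Richardson coefficients and for shifted lattice tableaux. None of these is needed here. The link between the two proofs is that the character of $\sum_{h=0}^n\zeta^{n-2h}[M^{(n-h,h)}]$ is $\prod_i(\zeta^{\rho_i}+\zeta^{-\rho_i})$ on cycle type $\rho$. Thus Lemma~\ref{bs} below, which we prove by a binomial sum, plays the part of \cite[Theorem 4.3]{m}. Taking terms of highest degree is the character version of the passage to Levi subgroups in \cite{d}. For other comparisons of 2-modular characters of $\s_n$ with spin characters or $Q$-functions, see \cite{amy,fm}.

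Sections~\ref{s2} and~\ref{s3} fix notation and state the classical results that we quote. Theorem~\ref{t3} is proved in Section~\ref{s4}. In Section~\ref{s5} we translate Theorems~\ref{T1} and~\ref{T2} into properties of $F_\mu$, from which Theorems~\ref{t1} and~\ref{t2} are read off in Sections~\ref{s6} and~\ref{s7}.

\section{Basic notations}\label{s2}

Partitions are padded with zeros and added componentwise, and $\unrhd$ denotes dominance. For $\nu\in\Par(n)$ and $\la,\mu\in\Par_2(n)$ we put
\[d_{\nu,\mu}=[S^\nu:D^\mu],\qquad\sd_{\la,\mu}=2^{(h(\la)+a(\la))/2}[S(\la,\eps):D^\mu].\]
For $n=0$ both numbers are $1$ by convention.

Symmetric functions have complex coefficients, and $p_\rho=\prod_ip_{\rho_i}$ is a product of power sums. The facts recalled in the next two paragraphs can be found in \cite[I.3, I.5, III.2, III.8]{mac}.

The Schur function $s_\nu$ is the generating function of the semistandard tableaux of shape $\nu$. For strict $\la$, the function $P_\la$ is the generating function of the shifted tableaux of shape $\la$. These are the fillings of the shifted diagram of $\la$, whose row $i$ starts in column $i$, with letters $1'<1<2'<2<\cdots$ such that rows and columns weakly increase, no primed letter is repeated in a row, no unprimed letter is repeated in a column, and the diagonal entries are unprimed. Each entry $i$ or $i'$ contributes the $i$-th variable. The diagonal entries strictly increase, so in both kinds of tableau every entry of row $i$ is at least $i$.

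Let $x=(x_1,\ldots,x_k)$. Then $s_\nu(x)=0$ if $h(\nu)>k$, while the $s_\nu(x)$ with $h(\nu)\leq k$ are linearly independent. The same is true of the $P_\la(x)$. For $h(\nu)\leq k$ and $h(\la)=k$ we have
\[s_\nu(x)=\frac{\det(x_i^{\nu_j+k-j})}{\prod_{i<j}(x_i-x_j)},\qquad P_\la(x)=\det(x_i^{\la_j})\prod_{i<j}\frac{x_i+x_j}{x_i-x_j},\]
and hence, for such $\nu$ and $\la$,
\begin{equation}\label{det}
s_{\nu+(1^k)}(x)=x_1\cdots x_k\,s_\nu(x),\qquad P_{\la+(1^k)}(x)=x_1\cdots x_k\,P_\la(x).
\end{equation}

We use the Clifford algebra model of the double covers, see \cite[\S3]{s}. For $n\geq1$ let $C_n$ be the complex algebra generated by $e_1,\ldots,e_n$ subject to $e_i^2=1$ and $e_ie_j=-e_je_i$ for $i\neq j$. The ordered products $e_I=\prod_{i\in I}e_i$ with $I\subseteq\{1,\ldots,n\}$ form a basis. Let $\tau(u)$ be the coefficient of $e_\varnothing=1$ in $u\in C_n$. The group $\ts_n$ is generated by $-1$ and the elements
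\[t_j=\omega(e_j-e_{j+1})/\sqrt2\qquad(1\leq j<n),\]
where $t_j$ lifts the transposition $(j,j+1)$ and $\omega$ is $1$ or $\sqrt{-1}$ according to the choice of cover. The left $\ts_n$-module $C_n$ has character $2^n\tau$, and it is a direct sum of basic spin representations $S((n),\eps)$.

\section{Characters and decomposition numbers}\label{s3}

Besides Theorems~\ref{T1} and~\ref{T2}, we quote the triangular shape of the decomposition matrix of $\s_n$ and the character formulas of Frobenius and Schur.

\begin{lemma}[{\cite[Corollary 12.2]{JamesBook}}]\label{reg}
If $d_{\nu,\mu}\neq0$ then $\nu\unlhd\mu$. In particular $h(\nu)\geq h(\mu)$.
\end{lemma}

\begin{lemma}[{\cite[I, (7.8)]{mac}}]\label{frob}
Let $\xi^\nu(\rho)$ be the value of the character of $S^\nu$ on cycle type $\rho\in\Par(n)$. Then $p_\rho=\sum_{\nu\in\Par(n)}\xi^\nu(\rho)s_\nu$.
\end{lemma}

\begin{lemma}[{\cite{schur}, \cite[Theorem 7.1]{s}}]\label{schur}
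Let $n\geq1$ and let $g\in\ts_n$ lift a permutation whose cycle type $\rho$ has only odd parts. The value $\chi^\la(g)$ of the character of $S(\la,\eps)$ at $g$ does not depend on $\eps$. The number $\chi^{(n)}(g)$ is real and non-zero, and if $\si=\pm1$ is its sign then
\[\si\,2^{h(\rho)/2}p_\rho=\sum_{\la\in\Par_2(n)}2^{(h(\la)+a(\la))/2}\chi^\la(g)P_\la.\]
\end{lemma}

Schur's formula is usually written for the lift with $\si=1$. Passing to the other lift changes the sign of both sides.

\section{Basic spin characters on elements of odd order}\label{s4}

To obtain Brauer characters from Lemma~\ref{schur} we need the sign $\si$ for lifts of odd order. For a $k$-cycle this is the known sign $(-1)^{(k^2-1)/8}$, compare \cite[\S4]{bg}. The following direct calculation gives it in the form that we need.

\begin{lemma}\label{bs}
Let $n\geq1$ and let $\rho\in\Par(n)$ have only odd parts. There is an element $g_\rho\in\ts_n$ of odd order which lifts a permutation of cycle type $\rho$ and satisfies
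\[\tau(g_\rho)=2^{-n/2}\prod_{i=1}^{h(\rho)}(\zeta^{\rho_i}+\zeta^{-\rho_i}).\]
\end{lemma}

\begin{proof}
Let $k\leq n$ be odd. The element $w=t_1\cdots t_{k-1}$ lifts a $k$-cycle, so $w^k=\pm1$. Thus $w^2$ has odd order and also lifts a $k$-cycle. Since $\omega^{k-1}=\pm1$,
\[w=\pm2^{(1-k)/2}(e_1-e_2)(e_2-e_3)\cdots(e_{k-1}-e_k)=2^{(1-k)/2}\sum_I\pm e_I,\]
where $I$ runs once through the subsets of $\{1,\ldots,k\}$ of even size. Indeed, changing the choice made in the $j$-th factor changes $I$ by symmetric difference with $\{j,j+1\}$, and these $k-1$ sets are a basis of the $\mathbb{F}_2$-space of even subsets. Now $\tau(e_Ie_J)=0$ for $I\neq J$, and $e_I^2=(-1)^{|I|/2}$ for $|I|$ even. Therefore
\begin{align*}
\tau(w^2)&=2^{1-k}\sum_{j\geq0}(-1)^j\binom{k}{2j}=2^{-k}\bigl((1+\sqrt{-1})^k+(1-\sqrt{-1})^k\bigr)\\
&=2^{-k/2}(\zeta^k+\zeta^{-k}).
\end{align*}
Split $\{1,\ldots,n\}$ into intervals of lengths $\rho_1,\rho_2,\ldots$, carry out this construction on each interval, and let $g_\rho$ be the product of the resulting squares. The factors are even elements of $C_n$ involving disjoint sets of generators. So they commute, and $\tau$ is multiplicative on them.
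\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
We may assume that $n\geq1$. Let $\rho\in\Par(n)$ have only odd parts and let $\varphi^\mu(\rho)$ be the value of the Brauer character of $D^\mu$ on cycle type $\rho$. Since $\xi^\nu(\rho)=\sum_\mu d_{\nu,\mu}\varphi^\mu(\rho)$, Lemma~\ref{frob} gives
\begin{equation}\label{lin}
p_\rho=\sum_{\mu\in\Par_2(n)}\varphi^\mu(\rho)F_\mu.
\end{equation}

Apply Lemma~\ref{schur} to $g_\rho$. As $C_n$ is a sum of basic spin representations, $\si$ is the sign of $\tau(g_\rho)$. For odd $k$ we have $\zeta^k+\zeta^{-k}=\pm\sqrt2$, so Lemma~\ref{bs} shows that $\si2^{h(\rho)/2}=\prod_i(\zeta^{\rho_i}+\zeta^{-\rho_i})$. Also $p_k^*=(\zeta^k+\zeta^{-k})p_k$. The left-hand side of Schur's formula is therefore $p_\rho^*$. On the right-hand side, $\chi^\la(g_\rho)=\sum_\mu[S(\la,\eps):D^\mu]\varphi^\mu(\rho)$ because $g_\rho$ has odd order. Together with \eqref{lin} this yields
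\[\sum_{\mu\in\Par_2(n)}\varphi^\mu(\rho)F_\mu^*=p_\rho^*=\sum_{\mu\in\Par_2(n)}\varphi^\mu(\rho)\sum_{\la\in\Par_2(n)}\sd_{\la,\mu}P_\la.\]
This holds on every 2-regular class of $\s_n$, and the irreducible Brauer characters are linearly independent. Hence $F_\mu^*=\sum_\la\sd_{\la,\mu}P_\la$ for each $\mu$.
\end{proof}

For example, $F_{(3)}=s_{(3)}+s_{(1^3)}=(p_1^3+2p_3)/3$, and so $F_{(3)}^*=2^{3/2}(p_1^3-p_3)/3=2^{3/2}P_{(2,1)}$. Thus $D^{(3)}$ occurs once in $S((2,1),\pm)$ and does not occur in $S((3),0)$.

\section{Schur functions and Schur $P$-functions}\label{s5}

In this section $k\geq1$, $x=(x_1,\ldots,x_k)$ and $y=(y_1,y_2,\ldots)$. Degree in $x$ means total degree in $x_1,\ldots,x_k$.

\begin{lemma}\label{top}
Let $G$ stand for either $s$ or $P$, let $f=\sum_\nu u_\nu G_\nu$ be a finite linear combination and let $\ell\geq0$. Then $f(x,y)$ has degree at most $\ell$ in $x$ if and only if $u_\nu=0$ whenever $|\nu^{r\leq k}|>\ell$. In this case its component of degree $\ell$ in $x$ is
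\[\sum_{\nu:\,|\nu^{r\leq k}|=\ell}u_\nu\,G_{\nu^{r\leq k}}(x)\,G_{\nu^{r>k}}(y).\]
\end{lemma}

\begin{proof}
In a semistandard or shifted tableau of shape $\nu$, the entries $\leq k$ lie in the first $k$ rows. So there are at most $|\nu^{r\leq k}|$ of them. The tableaux attaining this bound are exactly those formed by placing a tableau of shape $\nu^{r\leq k}$ with entries $\leq k$ above a tableau of shape $\nu^{r>k}$ with entries $>k$. Thus $G_\nu(x,y)$ has degree $|\nu^{r\leq k}|$ in $x$, with top component $G_{\nu^{r\leq k}}(x)G_{\nu^{r>k}}(y)$. These top components are linearly independent as $\nu$ varies, so they cannot cancel. Both assertions follow.
\end{proof}

The next two lemmas restate Theorems~\ref{T1} and~\ref{T2} in terms of $F_\mu$.

\begin{lemma}\label{row}
Let $\mu\in\Par_2(n)$ and $\ell=|\mu^{r\leq k}|$. Then $F_\mu(x,y)$ has degree at most $\ell$ in $x$, and its component of degree $\ell$ is $F_{\mu^{r\leq k}}(x)F_{\mu^{r>k}}(y)$.
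\end{lemma}

\begin{proof}
The bound holds by Lemmas~\ref{reg} and~\ref{top}. By Lemma~\ref{top} and Theorem~\ref{T1}, the component of degree $\ell$ is the sum of the terms
\[d_{\al,\mu^{r\leq k}}\,d_{\be,\mu^{r>k}}\,s_\al(x)s_\be(y)\]
over those $\al\in\Par(\ell)$ and $\be\in\Par(n-\ell)$ with $h(\al)\leq k$ and $\al_k\geq\be_1$. These two conditions can be omitted. For if such a term is non-zero, then $h(\al)\leq k$, $\al\unlhd\mu^{r\leq k}$ and $\be\unlhd\mu^{r>k}$, which gives $\al_k\geq\mu_k\geq\mu_{k+1}\geq\be_1$.
\end{proof}

\begin{lemma}\label{col}
Let $m\geq1$ and $\mu\in\Par_2(n)$ with $h(\mu)=k$ and $\mu_k\geq m$. Then $F_\mu(x)=(x_1\cdots x_k)^mF_{\mu^{c>m}}(x)$.
\end{lemma}

\begin{proof}
By induction it suffices to treat $m=1$. If $d_{\nu,\mu}s_\nu(x)\neq0$ then $h(\nu)=k$, by Lemma~\ref{reg}. So $\nu=\al+(1^k)$ with $\al\in\Par(n-k)$ and $h(\al)\leq k$. For every $\nu$ of this form, Theorem~\ref{T2} and \eqref{det} give $d_{\nu,\mu}s_\nu(x)=x_1\cdots x_k\,d_{\al,\mu^{c>1}}s_\al(x)$. Now sum over $\al$.
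\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{s6}

Let $\ell=|\la^{r\leq m}|=|\mu^{r\leq2m}|$, $x=(x_1,\ldots,x_m)$ and $y=(y_1,y_2,\ldots)$. In Lemma~\ref{row} take $k=2m$, and substitute the $\zeta^{\pm1}x_i$ for the first $2m$ variables and the $\zeta^{\pm1}y_j$ for the others. This shows that $F_\mu^*(x,y)$ has degree at most $\ell$ in $x$, and that its component of degree $\ell$ is $F_{\mu^{r\leq2m}}^*(x)F_{\mu^{r>2m}}^*(y)$. By Theorem~\ref{t3} and Lemma~\ref{top} we obtain
\begin{multline*}
\sum_{\substack{\ga\in\Par_2(n)\\|\ga^{r\leq m}|=\ell}}\sd_{\ga,\mu}P_{\ga^{r\leq m}}(x)P_{\ga^{r>m}}(y)\\
=\sum_{\al\in\Par_2(\ell)}\ \sum_{\be\in\Par_2(n-\ell)}\sd_{\al,\mu^{r\leq2m}}\,\sd_{\be,\mu^{r>2m}}P_\al(x)P_\be(y).
\end{multline*}
The non-zero products $P_\al(x)P_\be(y)$ are linearly independent. Comparing the coefficients of $P_{\la^{r\leq m}}(x)P_{\la^{r>m}}(y)$ gives
\[\sd_{\la,\mu}=\sd_{\la^{r\leq m},\mu^{r\leq2m}}\cdot\sd_{\la^{r>m},\mu^{r>2m}}.\]
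Finally $h(\la^{r\leq m})+h(\la^{r>m})=h(\la)$, while $a(\la^{r\leq m})+a(\la^{r>m})-a(\la)$ equals $2$ if $\eps$ and $\eps'$ are both signs and $0$ otherwise. Dividing by $2^{(h(\la)+a(\la))/2}$ proves the theorem.\qed

\section{Proof of Theorem~\ref{t2}}\label{s7}

If $b=0$ then $\la^{c\leq2m}=\la$, hence $\mu^{c\leq m}=\mu$, and there is nothing to prove. So let $b\geq1$.

We first reduce to the top $b$ rows of $\la$. The assumption $\mu\unrhd\bdbl(\la)$ gives $|\mu^{r\leq2j}|\geq|\la^{r\leq j}|$ for all $j\geq0$. As $\la_b\geq2m>\la_{b+1}$, we get
\[|\mu^{c>m}|=\sum_{i\geq1}\max\{\mu_i-m,0\}\geq|\mu^{r\leq2b}|-2bm\geq|\la^{r\leq b}|-2bm=|\la^{c>2m}|.\]
The two ends are equal by assumption, so both inequalities are equalities. This means that
\[\mu_{2b}\geq m\geq\mu_{2b+1}\qquad\text{and}\qquad|\mu^{r\leq2b}|=|\la^{r\leq b}|.\]
Since $\mu$ is strict, $\mu_{2b-1}>m$. The case $j=b-1$ of the dominance inequality now gives $\la_b\geq\mu_{2b-1}+\mu_{2b}>2m$. Put $\ga=\la^{c>2m}$ and $\pi=\mu^{c>m}$. We have shown that
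\begin{align*}
\la^{r\leq b}&=\ga+((2m)^b),&h(\ga)&=b,&\la^{r>b}&=\la^{r>b,c\leq2m},\\
\mu^{r\leq2b}&=\pi+(m^{2b}),&h(\pi)&\geq2b-1,&\mu^{r>2b}&=\mu^{r>2b,c\leq m}.
\end{align*}
In particular $h(\la^{r\leq b})=h(\ga)$ and $a(\la^{r\leq b})=a(\ga)$. By Theorem~\ref{t1}, with $b$ in place of $m$, it remains to prove that
\begin{equation}\label{goal}
\sd_{\la^{r\leq b},\mu^{r\leq2b}}=\sd_{\ga,\pi}.
\end{equation}

By Lemma~\ref{reg}, every $s_\nu$ occurring in $F_\pi$ has $h(\nu)\geq2b-1$. So $F_\pi$ vanishes in $2b-2$ variables, and $F_\pi^*$ vanishes in $b-1$ variables. By Theorem~\ref{t3}, $\sd_{\al,\pi}=0$ whenever $h(\al)<b$.

Now let $x=(x_1,\ldots,x_b)$. Apply Lemma~\ref{col} to $\mu^{r\leq2b}$ and the $2b$ variables $\zeta^{\pm1}x_i$, whose product is $(x_1\cdots x_b)^2$. With Theorem~\ref{t3} and \eqref{det} this gives
\[F_{\mu^{r\leq2b}}^*(x)=(x_1\cdots x_b)^{2m}F_\pi^*(x)=\sum_{\substack{\al\in\Par_2(|\pi|)\\h(\al)=b}}\sd_{\al,\pi}P_{\al+((2m)^b)}(x).\]
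The coefficient of $P_{\la^{r\leq b}}(x)$ is $\sd_{\ga,\pi}$ on the right, and by Theorem~\ref{t3} it is $\sd_{\la^{r\leq b},\mu^{r\leq2b}}$ on the left. This proves \eqref{goal}, and with it the theorem.\qed

\begin{thebibliography}{99}

\bibitem{amy} K. Aokage, H. Mizukawa, H.-F. Yamada, Compound basis arising from the basic $A^{(1)}_1$-module, arXiv:0801.2818.

\bibitem{ben} D. Benson, Spin modules for symmetric groups, {\em J. London Math. Soc.} {\bf 38} (1988), 250--262.

\bibitem{bo} C. Bessenrodt, J.B. Olsson, The 2-blocks of the covering groups of the symmetric groups, {\em Adv. Math.} {\bf 129} (1997), 261--300.

\bibitem{bg} O. Brunat, J.-B. Gramain, Perfect isometries and Murnaghan--Nakayama rules, arXiv:1305.7449.

\bibitem{d} S. Donkin, A note on decomposition numbers for general linear groups and symmetric groups, {\em Math. Proc. Cambridge Philos. Soc.} {\bf 97} (1985), 57--62.

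\bibitem{fm} M. Fayers, E. McDowell, Spin characters of the symmetric group which are proportional to linear characters in characteristic 2, {\em Ann. Represent. Theory} {\bf 2} (2025), 37--83.

\bibitem{JamesBook} G.D. James, {\em The Representation Theory of the Symmetric Groups}, Lecture Notes in Mathematics {\bf 682}, Springer, Berlin, 1978.

\bibitem{j3} G.D. James, On the decomposition matrices of the symmetric groups. III, {\em J. Algebra} {\bf 71} (1981), 115--122.

\bibitem{mac} I.G. Macdonald, {\em Symmetric Functions and Hall Polynomials}, second edition, Oxford University Press, Oxford, 1995.

\bibitem{m} L. Morotti, Generalised row and column removal results for decomposition numbers of spin representations of symmetric groups in characteristic 2, arXiv:2312.12955.

\bibitem{schur} I. Schur, \"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen, {\em J. Reine Angew. Math.} {\bf 139} (1911), 155--250.

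\bibitem{s} J.R. Stembridge, Shifted tableaux and the projective representations of symmetric groups, {\em Adv. Math.} {\bf 74} (1989), 87--134.

\end{thebibliography}

\end{document}
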